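\documentclass[a4paper]{article}
\usepackage[margin=1.38in,top=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of Hardness for Token Swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the token swapping problem, the tokens on the vertices of a graph must be
brought to prescribed targets by as few swaps along edges as possible.
Miltzow, Narins, Okamoto, Rote, Thomas, and Uno proved that, even for bounded
degree, the problem is NP-complete, has no $2^{o(n)}$-time algorithm under the
ETH, and is APX-hard. We derive all three statements from one short reduction.
It turns a graph with $m$ edges and vertex cover number $\tau$ into an instance
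that needs exactly $4m+2\tau$ swaps.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks for a short sequence of elementary operations
that leads from one given state to another. One of the most basic examples is
the \emph{token swapping problem}, formulated for general graphs by Yamanaka et
al.~\cite{Yamanaka}. Each of the $n$ vertices of a connected graph holds one
token. Every token has a target vertex, and different tokens have different
targets. A \emph{swap} exchanges the tokens on the two ends of an edge, and a
\emph{solution} is a sequence of swaps after which all tokens are on their
targets. We look for a shortest solution and denote its length by $\OPT$. The
decision version asks whether $\OPT$ is at most a given number.

Miltzow et al.~\cite{Miltzow} gave a $4$-approximation and a
$2^{O(n\log n)}$-time exact algorithm, together with the nearly matching lower
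bounds of Theorem~\ref{thm:main} below. Their hardness proof leads from 3SAT
through a disjoint paths problem and a colored version of token swapping. The
colors are then removed by gadgets called even permutation networks.

Parts of their theorem have simpler proofs. The shortest we know is due to
Kawahara, Saitoh, and Yoshinaka~\cite{Kawahara}, who independently showed
NP-completeness on bipartite graphs of maximum degree~$3$. They reduce from
three-dimensional matching, using a hexagon and a routine of $21$ swaps for each
triple, and they determine the structure of the solutions that meet a lower
bound with equality. Their reduction has linear size, so it also yields the ETH
bound, but they do not treat inapproximability. Bonnet, Miltzow, and
Rz\k{a}\.zewski~\cite{Bonnet} obtained NP-hardness and the ETH bound for graphs
of bounded treewidth and diameter, whose degree is necessarily unbounded. They
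also suggested that a simpler proof of inapproximability might be possible.
With considerably longer arguments, Aichholzer et al.~\cite{Aichholzer} proved
NP-hardness on trees, and Hiken and Wein~\cite{Hiken} ruled out every
approximation factor below $14/13$ on general graphs, unless
$\mathrm{P}=\mathrm{NP}$.

\paragraph*{Our results.}
We give a new proof of the whole hardness theorem of~\cite{Miltzow}, with an
explicit degree bound. Recall that the Exponential Time Hypothesis (ETH)
asserts that for some $\delta>0$, 3SAT with $N$ variables cannot be solved in
time $O(2^{\delta N})$.

\begin{restatable}[Lower Bounds]{theorem}{LowerBounds}\label{thm:main}
Even on connected bipartite graphs of maximum degree at most $6$, the token
swapping problem
\begin{enumerate}
\item is NP-complete,
\item has no algorithm with running time $2^{o(n)}$ unless the ETH fails, and
\item is APX-hard.
\end{enumerate}
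\end{restatable}

The proof is a direct reduction from vertex cover. Section~\ref{sec:rotation}
describes the only swap sequence that we need, a rotation around a vertex.
Section~\ref{sec:reduction} gives the reduction and computes the optimum of
\emph{every} instance that it produces: two rotations per vertex of the cover
give an upper bound, and one count of token moves gives the same lower bound.
Because of this exact formula, we need neither an analysis of the case of
equality nor a separate argument for approximation. All three claims are read
off in Section~\ref{sec:hardness}. Our aim is simplicity, and we do not improve
on the degree bound of~\cite{Kawahara} or the factor of~\cite{Hiken}.

\paragraph*{Related concepts.}
The rotation is the classical way of sorting a cycle on a star, see Akers and
Krishnamurthy~\cite{Akers} and Pak~\cite{Pak}. Half the total distance of the
tokens from their targets is the standard lower bound on
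$\OPT$~\cite{Yamanaka,Miltzow}. The idea of also charging the tokens that start
on their targets but have to make way is taken from~\cite{Kawahara} and appears
in~\cite{Bonnet} as well. Hiken and Wein~\cite{Hiken} have a simple reduction
from set cover, similar in spirit to ours, for a weighted variant in which some
tokens move for free. What we add is a gadget for the unweighted problem in
which a chosen vertex can serve \emph{any subset} of its edges, at four swaps
per edge plus a fixed fee of two.

In the \emph{colored} token swapping problem, a token may end on any vertex of
its own color. This includes our problem as the case of distinct colors, so the
lower bounds apply to it too.

\section{Rotations}\label{sec:rotation}

Let $x_1,\dots,x_r$ be $r\ge2$ distinct neighbors of a vertex $z$. To
\emph{rotate $(x_1,\dots,x_r)$ around $z$} means to perform the $r+1$ swaps
\[
 zx_1,\ zx_2,\ \dots,\ zx_r,\ zx_1 .
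\]

\begin{lemma}\label{lem:rotation}
The rotation takes the token on $x_i$ to $x_{i+1}$ for every $i$, where
$x_{r+1}=x_1$. All other tokens, including the one on $z$, end where they were.
\end{lemma}
\begin{proof}
The $i$-th swap takes the token from $x_i$ to $z$, and the next swap puts it on
$x_{i+1}$, where it stays. The token from $z$ goes to $x_1$ in the first swap
and returns in the last.
\end{proof}

\section{Reduction to the Token Swapping Problem}\label{sec:reduction}

A \emph{vertex cover} of a graph $H$ is a set of vertices that contains an
endpoint of every edge. We write $\tau(H)$ for the smallest size of such a set.
Our starting point is the following problem.
\begin{quote}
\textbf{Subcubic Vertex Cover}\\
\textbf{Input:} A graph $H$ of maximum degree at most $3$ and an integer $t$.\\
\textbf{Question:} Is $\tau(H)\le t$?
\end{quote}
We may assume that $H$ has $m\ge1$ edges and no isolated vertices. We build a
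token swapping instance on a graph $G$ as follows, see Figure~\ref{fig:gadget}.
\begin{enumerate}
\item For each vertex $v$ of $H$, create two vertices $p_v,q_v$. Their tokens
are already on their targets.
\item For each edge $e$ of $H$, create three vertices $a_e,b_e,c_e$. The tokens
on them have the targets $b_e,c_e,a_e$, respectively.
\item For each edge $e$ of $H$ and each endpoint $v$ of $e$, add the path
$a_e\,p_v\,b_e\,q_v\,c_e$.
\end{enumerate}
If the result is disconnected, pick one vertex $b_e$ in each component and link
these vertices by a path. The linking edges are bridges, so they create no
cycle and change no distance within a component.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[vx] (a) at (0,0) {$a_e$};
\node[vx] (b) at (3,0) {$b_e$};
\node[vx] (c) at (6,0) {$c_e$};
\node[vx,fill=black!12] (pu) at (1.5,1.1) {$p_u$};
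\node[vx,fill=black!12] (qu) at (4.5,1.1) {$q_u$};
\node[vx,fill=black!12] (pv) at (1.5,-1.1) {$p_v$};
\node[vx,fill=black!12] (qv) at (4.5,-1.1) {$q_v$};
\draw[thick] (a)--(pu)--(b)--(qu)--(c);
\draw[thick] (a)--(pv)--(b)--(qv)--(c);
\draw[->,dashed] (a)--(b);
\draw[->,dashed] (b)--(c);
\draw[->,dashed] (c) .. controls (7,-2.6) and (-1,-2.6) .. (a);
\end{tikzpicture}
\caption{The part of $G$ that belongs to an edge $e=uv$ of $H$. Dashed arrows
lead from tokens to their targets. The gray vertices are shared with the other
edges at $u$ and $v$.}
\label{fig:gadget}
\end{figure}

Every edge from Step~3 joins a vertex from Step~1 to a vertex from Step~2.
Thus $G$ is a connected bipartite graph. Its maximum degree is at most $6$, and
it has $n=2|V(H)|+3m\le 7|V(H)|$ vertices.

\begin{lemma}\label{lem:reduction}
If $H$ has a vertex cover $C$, then there is a solution with at most $4m+2|C|$
swaps. Conversely, from any solution with $\ell$ swaps we can compute in
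polynomial time a vertex cover $C$ of $H$ with $4m+2|C|\le\ell$. In particular,
\[
 \OPT=4m+2\tau(H).
\]
\end{lemma}
\begin{proof}
$[\Rightarrow]$ Assign every edge of $H$ to one of its endpoints in $C$.
Consider a vertex $v$ that receives $k\ge1$ edges, and number these edges
$1,\dots,k$, with indices taken modulo $k$. Rotate
\[
 (b_1,c_1,\dots,b_k,c_k)\text{ around }q_v,
 \qquad\text{and then}\qquad
 (a_k,b_k,\dots,a_1,b_1)\text{ around }p_v.
\]
By Lemma~\ref{lem:rotation}, the tokens of these edges move as follows, and all
other tokens end where they were.
\begin{center}
\begin{tabular}{l|ccc}
at the start & $a_i$ & $b_i$ & $c_i$\\ \hline
after the first rotation & $a_i$ & $c_i$ & $b_{i+1}$\\
after the second rotation & $b_i$ & $c_i$ & $a_i$
\end{tabular}
\end{center}
So these tokens reach their targets in $2(2k+1)=4k+2$ swaps. Doing this for
each such $v$ in turn solves the instance with at most $4m+2|C|$ swaps.

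$[\Leftarrow]$ Let $P$ be the set of vertices $v$ of $H$ for which $p_v$ is an
end of some swap in the solution. Define $Q$ in the same way with $q_v$. For an
edge $e=uv$, the token on $a_e$ has to leave, and the only neighbors of $a_e$
are $p_u$ and $p_v$. Hence $P$ is a vertex cover. The same argument for $c_e$
shows that $Q$ is a vertex cover.

Each swap moves two tokens by one step, so the tokens make $2\ell$ steps in
total. The distances between $a_e,b_e,c_e$ are even, and $c_e$ and $a_e$ have
no common neighbor. Therefore the three tokens that start on $a_e,b_e,c_e$ make
at least $2+2+4=8$ steps. Moreover, a token that starts on $p_v$ with $v\in P$,
or on $q_v$ with $v\in Q$, leaves its target and has to come back. It makes at
least $2$ steps. Altogether,
\[
 2\ell\ \ge\ 8m+2|P|+2|Q|,
\]
and we can take $C$ to be the smaller of $P$ and $Q$.
\end{proof}

\section{Hardness of the Token Swapping Problem}\label{sec:hardness}

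We use three standard facts about vertex cover. They replace the corresponding
facts about 3SAT on which the proof in~\cite{Miltzow} rests.

\begin{theorem}[Known Bounds for Vertex Cover]\label{thm:vc}
On graphs $H$ of maximum degree at most $3$, the vertex cover problem
\begin{enumerate}
\item is NP-complete \textup{(Garey, Johnson, and Stockmeyer~\cite{Garey})},
\item has no algorithm with running time $2^{o(|V(H)|)}$ unless the ETH fails
\textup{(Impagliazzo, Paturi, and Zane~\cite{IPZ}, combined with Johnson and
Szegedy~\cite{Johnson})}, and
\item is APX-hard \textup{(Alimonti and Kann~\cite{Alimonti})}.
\end{enumerate}
\end{theorem}

\LowerBounds*
\begin{proof}
Every instance has a solution with at most $\binom n2$ swaps~\cite{Yamanaka}:
take a spanning tree, carry to some leaf the token that belongs there, discard
the leaf, and repeat. So the problem is in NP.

The instance of Section~\ref{sec:reduction} is built in polynomial time, and
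its graph is of the required kind. By Lemma~\ref{lem:reduction}, we have
$\tau(H)\le t$ if and only if $\OPT\le 4m+2t$. Since $n\le7|V(H)|$, the first
two claims follow from the first two parts of Theorem~\ref{thm:vc}.

A vertex of $H$ covers at most three edges, so $m\le3\tau(H)$. Hence
Lemma~\ref{lem:reduction} gives
\[
 \OPT\le14\,\tau(H)
 \qquad\text{and}\qquad
 |C|-\tau(H)\le\tfrac12(\ell-\OPT),
\]
where $C$ is the cover computed from a solution with $\ell$ swaps. These are
the two conditions for an L-reduction. In particular, a
$(1+\varepsilon)$-approximation for token swapping yields a
$(1+7\varepsilon)$-approximation for vertex cover in $H$. The third claim now
follows from the third part of Theorem~\ref{thm:vc}.
\end{proof}

The proof also provides an explicit constant. Chleb\'{\i}k and
Chleb\'{\i}kov\'a~\cite{Chlebik} showed that vertex cover in cubic graphs is
NP-hard to approximate within any factor below $100/99$. Thus, on the graphs of
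Theorem~\ref{thm:main}, token swapping is NP-hard to approximate within any
factor below $1+\frac1{693}$. The estimate given in~\cite{Miltzow} is about
$1+\frac1{1000}$.

\end{document}
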